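\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Asymptotically optimal covering codes of radius $R$ and codimension $tR$, and saturating sets in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
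Let $\ell_q(r,R)$ denote the minimum length of a linear code over $\F_q$ with codimension $r$ and covering radius $R$. For $r=tR$, $t\ge2$, and large $q$, the known upper bounds have main term $Rq^{t-1}$, while the sphere-covering bound is about $\frac Re q^{t-1}$. We prove that the sphere-covering bound is asymptotically sharp. It is attained within a factor $1+O(\ln R/\sqrt R)$, uniformly in the prime power $q$ and in $t\ge2$. The same holds for every $r\ge2R$ such that $q^{r/R}$ is an integer. In particular, $\ell_q(2R,R)<Rq+1$ for all $q\ge3$ as soon as $R$ exceeds an absolute constant.

The main tool is a randomized construction of saturating sets, called ``Blocks+Switches'', which avoids the factor $\sqrt[R]{\ln q}$ of the usual random constructions. In addition, for all $q$ and all large $r$ we obtain linear codes of covering density $O(R\ln(qR))$.

\section{Introduction}\label{sec_intr}

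Let $\F_q$ be the field of order $q$ and characteristic $p$. An $[n,n-r]_q$ code is the kernel of an $r\times n$ \emph{parity check matrix} of rank $r$ over $\F_q$. We say that a vector is \emph{$R$-covered} by a matrix, or by a set of vectors, if it is a linear combination of at most $R$ of its columns, or elements.

\begin{definition}
The \emph{covering radius} of an $[n,n-r]_q$ code is the least $R$ such that a parity check matrix $R$-covers all of $\F_q^{\,r}$. The code is then called an $[n,n-r]_qR$ code. The \emph{length function} $\ell_q(r,R)$ is the least $n$ for which such a code exists.
\end{definition}

Read as points of $\PG(r-1,q)$, the columns form an \emph{$(R-1)$-saturating set}. Hence $\ell_q(r,R)$ is also the minimum size $s_q(r-1,R-1)$ of such a set. For background see \cite{CHLL,DGMP}.

\begin{remark}\label{rem_atmost}
To prove $\ell_q(r,R)\le n$ for $R\le r$, it suffices to find $n$ vectors that $R$-cover $\F_q^{\,r}$. Indeed, bring their matrix to the form $[I\,|\,A]$ and replace the rows of $A$ by zero rows one at a time. Each step raises the covering radius by at most $1$, and the final radius is $r$. So one of the codes obtained has radius exactly $R$.
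\end{remark}

Put $V_q(n,R)=\sum_{i=0}^R\binom ni(q-1)^i$. The \emph{covering density} $V_q(n,R)/q^r$ of an $[n,n-r]_qR$ code is at least $1$. This gives the \emph{sphere-covering bound} $\ell_q(r,R)\ge\lambda_q(r,R)$, where
\[
\lambda_q(r,R)=\min\{n:V_q(n,R)\ge q^r\}\ge r.
\]
Throughout the paper we write
\[
N=N_q(r,R)=\frac{q^{r/R}}{q-1}.
\]
The estimates $(n-R+1)^R/R!\le V_q(n,R)/(q-1)^R\le(en/R)^R$, valid for $n\ge R$, and $R!\le eR(R/e)^R$ give
\begin{equation}\label{eq_lambda}
\frac Re N\le\lambda_q(r,R)\le\sqrt[R]{R!}\,N+R,\qquad \sqrt[R]{R!}=\frac Re+O(\ln R).
\end{equation}
Cf.\ the lower bound in \cite{Denaux}.

For fixed $R$ and growing $q$, codes of length $O(N)$ are known when $r=tR$ and, more generally, when $q^{r/R}$ is an integer \cite{DGMP,DMP,Denaux}. The latter condition means that $q$ is a $g$-th power, where $g=R/\gcd(r,R)$. For $r=tR$, the best bounds we know of for large $q$ are due to Davydov, Marcugini and Pambianco.

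\begin{proposition}\label{prop_tR}
\emph{\cite[Th.\,1]{DMP}} Let $R\ge4$. Then
\[
\ell_q(tR,R)\le Rq^{t-1}+q^{t-2}+\Delta.
\]
Here $\Delta=0$ if $t=2$ and $q=4$ or $q\ge7$, and also if $q\ge7$ is odd and $t\ge\lceil\log_qR\rceil+3$. If $q\ge8$ is even and $t\ge\lceil\log_q(R+1)\rceil+3$, the bound holds with $\Delta=O(q^{t-2})$.
\end{proposition}

\begin{proposition}\label{prop_sub}
\textbf{\emph{(i)}} \emph{\cite[Th.\,2]{DMP}} If $R$ is even, $r=tR+\frac R2$, $t\ge1$, and $q=p^{2\eta}$ with $\eta\ge2$, $p\ge7$, then $\ell_q(r,R)\le R\bigl(1+\frac1p+O(q^{-1/2})\bigr)q^{(r-R)/R}$.

\textbf{\emph{(ii)}} \emph{\cite{Denaux}} If $2<R<r$ and $q=(q')^R$, then
\[
\ell_q(r,R)\le\frac{R(R+1)}2(q')^{r-R}+R(R-1)\frac{(q')^{r-R}-1}{q'-1}.
\]
\end{proposition}

Further bounds for $q=(q')^R$ come from strong blocking sets \cite{DGMP,HN}. In Propositions~\ref{prop_tR} and~\ref{prop_sub} the coefficient of $q^{(r-R)/R}$ is at least $R$, while \eqref{eq_lambda} leaves room for about $R/e$.

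Greedy and random arguments show that linear codes approach the sphere-covering bound when $q$ and $r/R$ are \emph{fixed} and $R\to\infty$; see \cite{CF,DP,CHLL}. When $R$ is fixed and $q$ grows, such arguments lose an unbounded factor of order $\sqrt[R]{\ln q}$; see \cite{DMP2} and its references. So they do not compete with Proposition~\ref{prop_tR} for large $q$.

\begin{problem}\label{pr1}
Find the optimal coefficient of $q^{(r-R)/R}$ in Propositions~\ref{prop_tR} and~\ref{prop_sub}. In particular \emph{\cite{Denaux}}, can it be taken as $cR$ with an absolute constant $c$?
\end{problem}

\begin{problem}\label{pr2}
\emph{\cite[Problem 3]{DMP}, \cite{DGMP}} Is $\ell_q(2R,R)$ equal to $Rq+1$?
\end{problem}

Let $f(R)$ be the lower limit, as the length grows, of the least density of a binary linear code of covering radius $R$. Green \cite[Problem 40]{Green} asks whether $f(R)\to\infty$. Recent bounds for small $R$ are given in \cite{DMPW}. For large $R$, the bounds we know of come from direct sums and are exponential in $R$. For nonlinear codes, density $O(R\ln R)$ is attainable \cite{KSV}.

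\begin{problem}\label{pr3}
Find a subexponential upper bound on $f(R)$.
\end{problem}

Section~\ref{sec_main} states our results. Section~\ref{sec_constr} contains the construction ``Blocks+Switches'', which handles very large fields and is the core of the paper. Section~\ref{sec_lift} treats random starting codes and their lifting. The main theorems are assembled in Sect.~\ref{sec_fam}.

\section{The main results}\label{sec_main}

All constants, including those implied by $O(\cdot)$, are absolute.

$\bullet$ For $r\ge2R$, Problem~\ref{pr1} is solved asymptotically in $R$.

\begin{theorem}\label{th_main}
There are constants $R_0$ and $C$ with the following property. Let $R\ge R_0$ and $r\ge2R$, and let $q$ be a prime power such that $q^{r/R}$ is an integer. Then
\[
\lambda_q(r,R)\le\ell_q(r,R)=s_q(r-1,R-1)\le\Bigl(1+\frac{C\ln R}{\sqrt R}\Bigr)\lambda_q(r,R).
\]
In particular, for every prime power $q$ and every $t\ge2$,
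\begin{equation}\label{eq_main}
\frac Re\cdot\frac{q^t}{q-1}\le\ell_q(tR,R)\le\Bigl(\frac Re+C\sqrt R\ln R\Bigr)\frac{q^t}{q-1}+R.
\end{equation}
\end{theorem}

Thus, for large $q$, the coefficient $R$ of Proposition~\ref{prop_tR} is replaced by $(1/e+o(1))R$, and $1/e$ is best possible. No restrictions on $q$ or $t\ge2$ remain. For $r\ge2R$ the same coefficient replaces those of Proposition~\ref{prop_sub}.

$\bullet$ Problem~\ref{pr2} has a negative answer for all $q\ge3$ beyond a threshold on $R$ that does not depend on $q$.

\begin{corollary}\label{cor_neg}
There is a constant $R_1$ such that $\ell_q(tR,R)<0.99\,Rq^{t-1}$ for all $R\ge R_1$, all $q$ and all $t\ge2$, except for $q=t=2$.
\end{corollary}

The exception is necessary, since $\ell_2(2R,R)=2R+1$.

$\bullet$ Without the integrality condition we prove the following, which also settles Problem~\ref{pr3}.

\begin{theorem}\label{th_all}
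There are constants $R_0$ and $C$ such that the following holds for all $R\ge R_0$, all $r\ge2R$ and all prime powers $q$.

\textbf{\emph{(i)}} If $N\le R^3$, then $\ell_q(r,R)\le\bigl(1+C\ln^2R/R\bigr)\lambda_q(r,R)$.

\textbf{\emph{(ii)}} If $N\ge R^3$, then $\ell_q(r,R)\le\sqrt[R]{2500R\ln(qR)\cdot R!}\;N$, and a shortest code has covering density at most $5000R\ln(qR)$. In particular, $f(R)=O(R\ln R)$.
\end{theorem}

Theorem~\ref{th_all} combines known techniques. For $r=tR+1$, fixed $R$ and $q\to\infty$, it does not improve on the bound stated in \cite{DMP2}. Its role in Theorem~\ref{th_main} is to handle $q\le\exp\exp\sqrt R$.

Our proofs are probabilistic, and the thresholds $R_0,R_1$ are large and not optimized. We obtain no improvement for small $R$, where Problem~\ref{pr2} remains open. Nor do we treat $r<2R$, or remove the factor $\sqrt[R]{\ln q}$ when $q^{r/R}$ is not an integer.

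\section{Construction ``Blocks+Switches'' for saturating sets over large fields}\label{sec_constr}

A random point set loses the factor $\sqrt[R]{\ln q}$ because of a union bound over $q^r$ vectors. We shall instead choose random \emph{pieces of subspaces} from a highly structured family. Relative to this family, the vectors of $\F_q^{\,r}$ fall into classes whose number depends only on $R$. A small number of additional summands, the \emph{switches}, make the failure probability for one class so small that a union bound over the classes succeeds. Counting classes instead of objects is a familiar device, for example in the theory of $\varepsilon$-nets \cite{HW}.

\textbf{Notation.} In this section $R$ is sufficiently large, $r\ge2R$, $q^{r/R}$ is an integer, and
\begin{equation}\label{eq_huge}
q>\exp\exp\sqrt R.
\end{equation}
We put
\begin{gather*}
b=\lceil\sqrt R\,\rceil,\qquad K=\binom{3b^2}{b},\qquad k=K^{1/b}-1,\qquad m=\left\lfloor\frac{R-1-\lceil10\log_2K\rceil}{b}\right\rfloor,\\
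D=R-1-mb,\qquad L=2^D,\qquad M=mbK,\qquad h=25\cdot3^DL^2M^2.
\end{gather*}
Since $(3b)^b\le K\le(3b^2)^b$ and $b!\le eb(b/e)^b$, we have
\begin{equation}\label{eq_par}
\begin{gathered}
1\le m\le b,\qquad 12^m\le K,\qquad L\ge K^{10},\qquad D=O(\sqrt R\ln R),\\
k\ge\frac{3b^2-b}{\sqrt[b]{b!}}-1\ge3eb\Bigl(1-O\Bigl(\frac{\ln b}b\Bigr)\Bigr).
\end{gathered}
\end{equation}
Also $\ln h=O(D)$, so $q\ge h$ by \eqref{eq_huge}.

\subsection{The ingredients}

We use four known results.

\begin{proposition}\label{prop_tools}
\textbf{\emph{(i)}} \emph{(Janson \cite{Janson}, \cite[Th.\,2.14]{JLR})} Select each element of a finite set independently with probability $\pi$. Let $(G_X)$ be a finite indexed family of nonempty subsets. Put $\mu=\sum_X\pi^{|G_X|}$ and $\overline\Delta=\sum\pi^{|G_X\cup G_{X'}|}$, the second sum being over all ordered pairs $(X,X')$, including $X=X'$, with $G_X\cap G_{X'}\ne\emptyset$. Then the probability that no $G_X$ is entirely selected is at most $\exp(-\mu^2/(2\overline\Delta))$.

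\textbf{\emph{(ii)}} \emph{(R\'onyai, Babai, Ganapathy \cite{RBG})} Given $H$ polynomials of degree at most $d$ in $n$ variables over a field, the set of those that vanish at a point takes at most $\binom{Hd+n}{n}\le(Hd+1)^n$ values as the point varies.

\textbf{\emph{(iii)}} \emph{(Rado \cite{Rado})} Finitely many finite sets of vectors have a linearly independent system of representatives if, for every $n$, any $n$ of the sets together span a space of dimension at least $n$.

\textbf{\emph{(iv)}} \emph{\cite[Sect.\,6.1]{Mat}} Any $n$ affine hyperplanes divide $\mathbb R^T$ into at most $(n+1)^T$ open regions.
\end{proposition}

A \emph{signed sum} is a linear form with coefficients in $\{0,1,-1\}$.

\begin{lemma}\label{lem_cells}
There are a partition of $\F_q$ into \emph{cells} and a set $E\subseteq\F_q$ with $|E|\le5q/h$ such that the following holds.

\textbf{\emph{(i)}} $(U-U)-(U'-U')\subseteq E$ for all cells $U,U'$.

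\textbf{\emph{(ii)}} If $g_1,\ldots,g_H$ are signed sums in $T$ variables, then the sequence of the cells containing $g_1(z),\ldots,g_H(z)$ takes at most $(2Th^2H)^T$ values as $z$ ranges over $\F_q^{\,T}$.
\end{lemma}

\begin{proof}
Let $p\le h$. As $q\ge h$, there is an additive subgroup $E$ of index between $h$ and $h^2$. Take its cosets as cells. Then (i) is clear, and the sequence in (ii) is determined by the cosets of the $T$ coordinates of $z$.

Let $p>h$. Fix a surjective additive map $\psi:\F_q\to\F_p$ and regard its values as the integers $0,\ldots,p-1$. Let the cells be the level sets of $\lfloor h\psi(x)/p\rfloor$. Let $E$ consist of the $x$ for which $\psi(x)$ is congruent to an integer of absolute value less than $2p/h$. Then (i) holds and $|E|\le(4p/h+1)q/p\le5q/h$.

For (ii), let $\bar z\in\mathbb Z^T$ be obtained by applying $\psi$ to each coordinate of $z$, and evaluate $g_i(\bar z)$ over $\mathbb Z$. The cell of $g_i(z)$ is given by $\lfloor hg_i(\bar z)/p\rfloor\bmod h$, and $|g_i(\bar z)|<Tp$. So all the cells are determined by the position of $\bar z$ relative to the hyperplanes $hg_i=np-\frac12$, where $|n|<Th$ and $1\le i\le H$. There are fewer than $2ThH$ of these, and they contain no integer point. Apply Proposition~\ref{prop_tools}(iv).
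\end{proof}

Fix such a partition. Fix also a set $A\subset\F_q$ of size $3b^2$, and put $u(a)=(1,a,\ldots,a^{b-1})$. Any $b$ of the vectors $u(a)$ form a basis of $\F_q^{\,b}$.

A \emph{flag} is a triple $\kappa=(i,B,a)$, where $1\le i\le m$, $B$ is a $b$-subset of $A$, and $a\in B$. There are $M$ flags. Let $\phi_\kappa$ be the linear form on $\F_q^{\,b}$ that equals $1$ at $u(a)$ and $0$ at $u(a')$ for $a'\in B\setminus\{a\}$.

\begin{lemma}\label{lem_gen}
There exist $w\in\F_q^{\,b}$ and $\theta_1,\ldots,\theta_D,\gamma_1,\ldots,\gamma_D\in\F_q$ with the following properties, where $\omega_\kappa=\phi_\kappa(w)$ and $\Theta$, $\Omega$ are the sets of subset sums of the $\theta_l$ and of the $\gamma_l$, respectively.

\textbf{\emph{(i)}} All $\omega_\kappa$ are nonzero, and $\omega_{(i,B,a)}\ne\omega_{(i,B',a)}$ whenever $B\ne B'$.

\textbf{\emph{(ii)}} $|\Theta|=|\Omega|=L$.

\textbf{\emph{(iii)}} Let $\delta=\vartheta\omega_\kappa-\vartheta'\omega_{\kappa'}\ne0$, where $\vartheta,\vartheta'\in\Theta\cup\{1\}$. Then for each $x\in\F_q$ there is at most one $\beta\in\Omega$ such that $\delta\beta+x$ is a difference of two elements of one cell.
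\end{lemma}

\begin{proof}
Take $w=u(z)$. Then $\omega_{(i,B,a)}=\prod_{a'\in B\setminus\{a\}}(z-a')/(a-a')$. For fixed $a$ these are distinct polynomials in $z$, since their sets of roots differ. So (i) excludes at most $3b^2+3b^3K^2<q$ values of $z$.

As $q>3^D$, we can choose each $\theta_l$ different from all signed sums of its predecessors. Then $|\Theta|=L$.

Choose the $\gamma_l$ independently and uniformly in $\F_q$. There are at most $4L^2M^2$ values of $\delta$ as in (iii). For each of them and each nonzero $\sigma\in\{0,1,-1\}^D$, the element $\delta\sum\sigma_l\gamma_l$ is uniform in $\F_q$. Since $3^D\cdot4L^2M^2\cdot5/h<1$, for some choice none of these elements lies in $E$. As $0\in E$, this gives $|\Omega|=L$. If two distinct $\beta,\beta'$ were as in (iii), then Lemma~\ref{lem_cells}(i) would give $\delta(\beta-\beta')\in E$, a contradiction.
\end{proof}

Put $Q=q^{r/R-2}$. If $r>2R$, then $Q$ is a power of $p$, and $Q\ge q^{1/R}\ge2R^2$ by \eqref{eq_huge}. Let $Y$ be the field of order $q^{r-2R}=Q^R$. It has dimension $r-2R$ over $\F_q$ and dimension $R$ over $\F_Q$.

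\begin{lemma}\label{lem_Y}
Let $r>2R$.

\textbf{\emph{(i)}} There is a set $\Lambda\subset Y$ of size $2R^2$, any $R$ elements of which are independent over $\F_Q$.

\textbf{\emph{(ii)}} There are $y_{l,v}\in Y$, $0\le l\le D$, $1\le v\le5$, such that for all nonzero $d_0,\ldots,d_D\in Y$ one can choose $v_0,\ldots,v_D$ making the elements $d_ly_{l,v_l}$ independent over $\F_Q$.
\end{lemma}

\begin{proof}
For (i), take Vandermonde vectors in an $\F_Q$-basis of $Y$.

For (ii), choose the $y_{l,v}$ independently and uniformly. Suppose that (ii) fails. By Proposition~\ref{prop_tools}(iii), there are $n\ge1$ indices $l$, nonzero elements $d_l$, and an $(n-1)$-dimensional $\F_Q$-subspace containing all the $5n$ corresponding elements $d_ly_{l,v}$. Since $n\le D+1\le R/2$, this has probability at most
\[
\sum_{n\ge1}R^n\,Q^{Rn}\,Q^{R(n-1)}\,Q^{-5nR/2}\le\sum_{n\ge1}\bigl(RQ^{-R/2}\bigr)^n<1.\qedhere
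\]
\end{proof}

If $r=2R$, then $Q=1$. In this case we put $Y=\F_Q=\Lambda=\{0\}$ and $y_{l,v}=0$, and we omit all the independence conditions in $Y$ below.

\subsection{The construction}

Since $mb+D+1=R$, we can write the vectors of $\F_q^{\,r}$ as
\begin{equation}\label{eq_s}
s=(\cc,\f;\ \boldsymbol\eta,\boldsymbol\zeta;\ y),\qquad\cc,\f\in(\F_q^{\,b})^m,\quad\boldsymbol\eta,\boldsymbol\zeta\in\F_q^{\,D+1},\quad y\in Y.
\end{equation}
The \emph{blocks} of $\cc$ and $\f$ are $\cc_i,\f_i\in\F_q^{\,b}$, $1\le i\le m$. The coordinates of $\boldsymbol\eta$ and $\boldsymbol\zeta$ are $\eta_l,\zeta_l$, $0\le l\le D$. Let $\uu_i(a)$ and $\w_i$ have $u(a)$ and $w$, respectively, in block $i$ and zeros elsewhere. Put $\w=\w_1+\dots+\w_m$. Let $\ee_0,\ldots,\ee_D$ be the unit vectors of $\F_q^{\,D+1}$, and put $\ee=\ee_1+\dots+\ee_D$. Fix a set $A_0\subset\F_q$ of size $m+1$.

\medskip
\noindent\textbf{Construction B (``Blocks+Switches'').}
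Let $\G$ be the set of all tuples $(i,a,\tau,\beta,y,U)$, where $1\le i\le m$, $a\in A$, $\tau,\beta\in\Omega$, $y\in\Lambda$, and $U$ is a cell. Select each element of $\G$ independently with probability
\[
\pi=\frac1{kL^2|\Lambda|}.
\]
The set $S$ consists of the following vectors.

\emph{Block vectors.} For every selected tuple, and all $x\in U$, $\xi\in\F_Q$:
\begin{equation}\label{eq_block}
\bigl(\uu_i(a),\ x\uu_i(a)+\tau\w_i;\ \ 0,\ \beta\ee;\ \ \xi y\bigr).
\end{equation}

\emph{Switch vectors.} For $1\le l\le D$, $\varepsilon,\eta\in\{0,1\}$, $\zeta\in\F_q$, $\xi\in\F_Q$, $1\le v\le5$:
\begin{equation}\label{eq_switch}
\bigl(0,\ \varepsilon\theta_l\zeta\w;\ \ \eta\ee_l,\ \zeta\ee_l;\ \ \xi y_{l,v}\bigr).
\end{equation}

\emph{Shift vectors.} For $\alpha\in A_0$, $\eta\in\{0,1\}$, $\zeta\in\F_q$, $\xi\in\F_Q$, $1\le v\le5$:
\begin{equation}\label{eq_shift}
\bigl(\alpha\w,\ 0;\ \ \eta\ee_0,\ \zeta\ee_0;\ \ \xi y_{0,v}\bigr).
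\end{equation}

The cells partition $\F_q$, so by \eqref{eq_par}
\begin{equation}\label{eq_size}
\E|S|\le\Bigl(\frac{3mb^2}{k}+20D+10(m+1)\Bigr)qQ\le\Bigl(\frac Re+O(\sqrt R\ln R)\Bigr)q^{(r-R)/R}.
\end{equation}

\subsection{Saturation of Construction B}

We shall represent each vector by $b$ block vectors from each block, one switch vector for each $l$, and one shift vector. This makes $R$ summands in all.

\begin{definition}
A \emph{configuration} $X$ consists of a vector $(\varepsilon_1,\ldots,\varepsilon_D)\in\{0,1\}^D$, of $b$-subsets $B_1,\ldots,B_m$ of $A$, and of \emph{labels} $(\tau_j,\beta_j,y_j)\in\Omega\times\Omega\times\Lambda$ for all \emph{positions} $j\in J=J_1\cup\dots\cup J_m$, where $J_i=\{(i,a):a\in B_i\}$.
\end{definition}

Let $\X$ be the set of all configurations. In a uniformly random configuration, $\vartheta=\sum_l\varepsilon_l\theta_l$ is uniform in $\Theta$. A position $j=(i,a)$ of $X$ determines the flag $(i,B_i,a)$, and we use $j$ as a subscript in place of this flag.

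Fix a vector $s$ as in \eqref{eq_s}. We make the following choices, which depend only on $s$. Put $d_l=\eta_l$ if $\eta_l\ne0$, and $d_l=1$ otherwise. Choose $v_0,\ldots,v_D$ by Lemma~\ref{lem_Y}(ii). Since $w\ne0$ and $|A_0|=m+1$, we can choose $\alpha\in A_0$ so that
\[
\cc_i'=\cc_i-d_0\alpha w\ne0\qquad\text{for all }i.
\]
For a flag $\kappa=(i,B,a)$, put $c_\kappa=\phi_\kappa(\cc_i')$.

Call $X$ \emph{admissible} for $s$ if $c_j\ne0$ for all $j\in J$ and the $R$ elements
\begin{equation}\label{eq_basis}
c_jy_j\quad(j\in J),\qquad d_ly_{l,v_l}\quad(0\le l\le D)
\end{equation}
form a basis of $Y$ over $\F_Q$. Let $\X_s$ be the set of admissible configurations.

If all $c_j$ are nonzero, we define, for $j\in J_i$,
\begin{equation}\label{eq_x}
x_j(X)=\frac{\phi_j(\f_i)}{c_j}-\omega_j\sum_{l=1}^D\frac{\varepsilon_l\theta_l\zeta_l}{c_j}-\omega_j\sum_{j'\in J_i}\tau_{j'}\frac{c_{j'}}{c_j}+\vartheta\omega_j\sum_{j'\in J}\beta_{j'}\frac{c_{j'}}{c_j}.
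\end{equation}
The important feature of \eqref{eq_x} is that the coefficients of $\tau_j$ and $\beta_j$ are $-\omega_j$ and $\vartheta\omega_j$, whatever $s$ is. Let $U_j(X)$ be the cell of $x_j(X)$, and put
\[
G_s(X)=\{(i,a,\tau_j,\beta_j,y_j,U_j(X)):j=(i,a)\in J\}\subset\G,\qquad|G_s(X)|=mb.
\]

\begin{lemma}\label{lem_rep}
If $X\in\X_s$ and all elements of $G_s(X)$ are selected, then $s$ is $R$-covered by $S$.
\end{lemma}

\begin{proof}
Write the last coordinate $y$ of $s$ in the basis \eqref{eq_basis}, with coefficients $\xi_j,\xi_l\in\F_Q$. Put $z_0=\zeta_0$ and $z_l=\zeta_l-\sum_{j\in J}c_j\beta_j$ for $l\ge1$. Add up the following $R$ multiples of vectors of $S$.
\begin{itemize}
\item For $j=(i,a)\in J$, take $c_j$ times the vector \eqref{eq_block} with the labels of $j$, $x=x_j(X)$ and $\xi=\xi_j$.
\item For $1\le l\le D$, take $d_l$ times the vector \eqref{eq_switch} with $\varepsilon=\varepsilon_l$, $\eta=\eta_l/d_l$, $\zeta=z_l/d_l$, $\xi=\xi_l$, $v=v_l$.
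\item Take $d_0$ times the vector \eqref{eq_shift} with the chosen $\alpha$ and $\eta=\eta_0/d_0$, $\zeta=z_0/d_0$, $\xi=\xi_0$, $v=v_0$.
\end{itemize}
The components $\cc,\boldsymbol\eta,\boldsymbol\zeta,y$ of the sum agree with those of $s$ by construction. Block $i$ of its second component is
\[
\sum_{j=(i,a)\in J_i}c_jx_j(X)u(a)+\Bigl(\sum_{j'\in J_i}c_{j'}\tau_{j'}+\sum_{l=1}^D\varepsilon_l\theta_l\zeta_l-\vartheta\sum_{j'\in J}c_{j'}\beta_{j'}\Bigr)w.
\]
By \eqref{eq_x}, each form $\phi_j$, $j\in J_i$, takes the value $\phi_j(\f_i)$ on this vector. So the vector equals $\f_i$.
\end{proof}

\begin{lemma}\label{lem_adm}
For every $s$ we have $|\X_s|\ge2^{-m-1}|\X|$.
\end{lemma}

\begin{proof}
Fix $i$ and draw $b-1$ distinct random elements of $A$ one by one. Suppose that the vectors $u(a)$ of the first $n-1$ elements do not have $\cc_i'$ in their span. Together with $\cc_i'$ they span a space of dimension $n\le b-1$, which contains at most $n$ vectors $u(a)$, $a\in A$. Hence at most one choice of the $n$-th element brings $\cc_i'$ into the span. As $\cc_i'\ne0$, the final span contains $\cc_i'$ with probability at most $(b-1)/(3b^2-b)$.

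Now $c_{(i,B_i,a)}=0$ exactly when $\cc_i'$ lies in the span of the $u(a')$, $a'\in B_i\setminus\{a\}$. So for a random $B_i$, some $c_j$ with $j\in J_i$ vanishes with probability at most $b(b-1)/(3b^2-b)<1/2$. The sets $B_i$ are independent, so all $c_j$ are nonzero with probability at least $2^{-m}$.

Given this, start from the independent elements $d_ly_{l,v_l}$ and draw the labels $y_j$ one by one. The span $Z$ of the elements of \eqref{eq_basis} obtained so far is a proper $\F_Q$-subspace. Hence $c_j^{-1}Z$ contains fewer than $R$ of the $2R^2$ elements of $\Lambda$. Thus \eqref{eq_basis} is a basis with probability at least $1-R\cdot R/(2R^2)=1/2$.
\end{proof}

\begin{lemma}\label{lem_fail}
For every $s$, the probability that no set $G_s(X)$, $X\in\X_s$, is entirely selected is at most $\exp(-K^4/12)$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop_tools}(i) to the family $(G_s(X))_{X\in\X_s}$. Let $X,X'$ be independent uniformly random elements of $\X$. Primes refer to $X'$. Put $W=\pi^{-|G_s(X)\cap G_s(X')|}$ if both configurations are admissible and the two sets meet, and $W=0$ otherwise. By Lemma~\ref{lem_adm},
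\begin{equation}\label{eq_W}
\frac{\overline\Delta}{\mu^2}=\frac{|\X|^2}{|\X_s|^2}\,\E W\le4^{m+1}\,\E W.
\end{equation}

Condition on the sets $B_i$ and $B_i'$. We may assume that all $c_j$ and $c_j'$ are nonzero, since otherwise $W=0$. Let $I$ be a nonempty subset of $J\cap J'$. The labels of $X$ and $X'$ agree at all positions of $I$ with probability $(L^2|\Lambda|)^{-|I|}$. Let $P_I$ be the probability, conditional on this agreement, that also $U_j(X)=U_j(X')$ for all $j\in I$. Summing over the possible sets of positions of $G_s(X)\cap G_s(X')$, we get
\begin{equation}\label{eq_WI}
\E\bigl[W\mid(B_i),(B_i')\bigr]\le\sum_{\emptyset\ne I\subseteq J\cap J'}k^{|I|}P_I.
\end{equation}
Under the conditioning, the common labels on $I$ are still uniform and independent. We bound $P_I$ in two ways.

1) Fix $j\in I$. Since $\omega_j\ne0$ and $\vartheta$ is uniform in $\Theta$, we have $\vartheta\omega_j=\vartheta'\omega_j'$ with probability at most $1/L$. Suppose that this equality fails, and fix all the random variables except the common label $\beta_j$. By \eqref{eq_x},
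\[
x_j(X)-x_j(X')=(\vartheta\omega_j-\vartheta'\omega_j')\beta_j+\text{const}.
\]
By Lemma~\ref{lem_gen}(iii), the cells coincide for at most one $\beta_j$. Hence $P_I\le2/L$.

2) Let $\nu(I)$ be the number of indices $i$ such that $I\cap J_i\ne\emptyset$ and $B_i\ne B_i'$. For each such $i$ choose one position $j\in I\cap J_i$. Fix all the random variables except the common labels $\tau_j$ at the chosen positions. In \eqref{eq_x} only the labels $\tau_{j'}$ of the block of $j$ occur. So for each chosen $j$,
\[
x_j(X)-x_j(X')=(\omega_j'-\omega_j)\tau_j+\text{const},
\]
and $\omega_j'\ne\omega_j$ by Lemma~\ref{lem_gen}(i). By Lemma~\ref{lem_gen}(iii), at most one value of each of these $\tau_j$ makes the cells coincide. Hence $P_I\le L^{-\nu(I)}$.

The geometric mean of the two bounds gives $P_I\le\sqrt{2/L}\,L^{-\nu(I)/2}$. The sum of $k^{|I|}L^{-\nu(I)/2}$ over all $I\subseteq J\cap J'$ factors over the blocks. Recall that $(k+1)^b=K$. The factor of block $i$ equals $K$ if $B_i=B_i'$, and is at most $1+K/\sqrt L\le2$ otherwise. The event $B_i=B_i'$ has probability $1/K$. So these factors are independent and each has expectation at most $3$. By \eqref{eq_W}, \eqref{eq_WI} and \eqref{eq_par},
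\[
\frac{\overline\Delta}{\mu^2}\le4^{m+1}\,3^m\sqrt{2/L}\le\frac{6\cdot12^m}{K^5}\le\frac6{K^4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_classes}
As $s$ ranges over $\F_q^{\,r}$, there are at most $\exp(K^3)$ distinct indexed families $(G_s(X))_{X\in\X_s}$.
\end{lemma}

\begin{proof}
Let $H=mb|\X|$ be the number of pairs $(X,j)$. Since $|\X|=LK^m(L^2|\Lambda|)^{mb}$, we have $\ln H=O(R^2)$. The family is determined by three pieces of information.

1) The set of flags with $c_\kappa=0$. There are at most $2^M$ possibilities.

2) If $r>2R$, the set of $X$ for which \eqref{eq_basis} is not a basis. For fixed $X$, the determinant of \eqref{eq_basis} over $\F_Q$ is a polynomial of degree at most $R$ in the $\F_Q$-coordinates of the $M+D+1$ elements $c_\kappa$ and $d_ly_{l,v_l}$ of $Y$. This polynomial does not depend on $s$. By Proposition~\ref{prop_tools}(ii), there are at most $(RH+1)^{R(M+D+1)}$ possibilities.

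3) The cells $U_j(X)$. For all flags $\kappa=(i,B,a)$ and $\kappa'$, and all $1\le l,l'\le D$, list the elements
\[
\frac{\phi_\kappa(\f_i)}{c_\kappa},\qquad\frac{\omega_\kappa\theta_l\zeta_l}{c_\kappa},\qquad\frac{\omega_\kappa\gamma_lc_{\kappa'}}{c_\kappa},\qquad\frac{\omega_\kappa\theta_l\gamma_{l'}c_{\kappa'}}{c_\kappa},
\]
writing $0$ instead when $c_\kappa=0$. The list has length $T\le4M^2D^2$. In \eqref{eq_x}, expand $\vartheta$, $\tau_{j'}$ and $\beta_{j'}$ as subset sums. This expresses $x_j(X)$ as a signed sum of the entries of the list, with coefficients that depend only on $(X,j)$. By Lemma~\ref{lem_cells}(ii), there are at most $(2Th^2H)^T$ possibilities.

Since $M\le RK$ and $D\le R$, the logarithm of the product of the three bounds is $O(R^6K^2)$. This is less than $K^3$, because $K\ge(3b)^b$.
\end{proof}

\subsection{Codes over large fields}

\begin{theorem}\label{th_huge}
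Let $R$ be sufficiently large and $r\ge2R$. Let $q>\exp\exp\sqrt R$, and let $q^{r/R}$ be an integer. Then
\[
\ell_q(r,R)\le\Bigl(\frac Re+O(\sqrt R\ln R)\Bigr)q^{(r-R)/R}.
\]
\end{theorem}

\begin{proof}
The event in Lemma~\ref{lem_fail} depends on $s$ only through the family $(G_s(X))_{X\in\X_s}$. By Lemmas~\ref{lem_rep}, \ref{lem_fail} and \ref{lem_classes}, the probability that some vector is not $R$-covered by $S$ is at most $\exp(K^3-K^4/12)<1/(R+1)$. By Markov's inequality, $|S|\le(1+1/R)\,\E|S|$ with probability at least $1/(R+1)$. So some outcome is small in this sense and $R$-covers $\F_q^{\,r}$. Now use \eqref{eq_size} and Remark~\ref{rem_atmost}.
\end{proof}

\section{Random starting codes and codimension lifting}\label{sec_lift}

In this section $q$ is arbitrary, $R$ is sufficiently large, and $r\ge2R$. Then $N>q$ and $q^{r/R}<N^2$, so
\begin{equation}\label{eq_rlnq}
r\ln q\le2R\ln N.
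\end{equation}

The first lemma uses the classical second moment and doubling arguments for linear coverings; cf.\ \cite{CF,DP,CHLL}.

\begin{lemma}\label{lem_small}
If $N\le R^3$, then $\ell_q(r,R)\le\bigl(1+O(\ln^2R/R)\bigr)\lambda_q(r,R)$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_q(r,R)$. We have $q<R^3$ and $2R\le\lambda\le2R^4$. Also $r\log_2q<R^2$ by \eqref{eq_rlnq}. Put
\[
d=\lceil2\log_2R\rceil,\qquad\rho=R-d,\qquad n=\Bigl\lceil\lambda\bigl(2(R+1)(\lambda q)^d\bigr)^{1/\rho}\Bigr\rceil.
\]
Then $n+d\le(1+O(\ln^2R/R))\lambda$. Since $\lambda\ge2R$, the last term of $V_q(\lambda,R)$ is the largest, so it is at least $q^r/(R+1)$. Therefore
\[
\binom n\rho(q-1)^\rho\ge\Bigl(\frac n\lambda\Bigr)^\rho\binom\lambda\rho(q-1)^\rho\ge\Bigl(\frac n\lambda\Bigr)^\rho\frac{q^r}{(R+1)(\lambda q)^d}\ge2q^r.
\]

Let $\mathbf H$ be a uniformly random $r\times n$ matrix. For $s\ne0$, let $Z$ be the number of vectors $x$ of weight $\rho$ with $\mathbf Hx=s$. Then $\E Z\ge2$. The events $\mathbf Hx=s$ and $\mathbf Hx'=s$ are independent if $x,x'$ are not proportional, and disjoint if they are proportional and distinct. So $\operatorname{Var}Z\le\E Z$, and $\Pr[Z=0]\le1/2$ by Chebyshev's inequality. Hence, for some $\mathbf H$, the set $F$ of vectors that are not $\rho$-covered has density at most $1/2$.

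Append a column $z$. The vectors that are not $(\rho+1)$-covered lie in $F\cap(F+z)$. The average density of this set over all $z$ is the square of the density of $F$. After $d$ such steps, the vectors that are not $R$-covered have density at most $2^{-2^d}<q^{-r}$. So there are none.
\end{proof}

The next lemma applies Janson's inequality in the way that is standard for additive bases; cf.\ \cite{ET}.

\begin{lemma}\label{lem_random}
If $N\ge R^3$, then $\ell_q(r,R)\le\sqrt[R]{100R\ln N\cdot R!}\;N$.
\end{lemma}

\begin{proof}
Put $\mu_0=16r\ln q$, $n=\sqrt[R]{\mu_0R!}\,N$ and $\pi=n(q-1)/q^r$. Then $\pi^Rq^{r(R-1)}/R!=\mu_0$. As $\mu_0\le q^r$ and $R!\le q^r$, we have $\pi\le1$. Select each point of $\PG(r-1,q)$ independently with probability $\pi$. The expected number of selected points is at most $n$.

Fix $s\ne0$. Consider the $R$-sets of points represented by independent vectors $v_1,\ldots,v_R$ with $v_1+\dots+v_R=s$. There are
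\[
\frac1{R!}\prod_{i=1}^{R-1}(q^r-q^i)\ge\frac{q^{r(R-1)}}{2\,R!}
\]
such sets. So in Proposition~\ref{prop_tools}(i) we have $\mu\ge\mu_0/2$. For $1\le a\le R-1$, any $a$ given points lie in at most $(q-1)^aq^{r(R-a-1)}/(R-a)!$ of these sets. Hence
\[
\frac{\overline\Delta}\mu\le1+\sum_{a=1}^{R-1}\binom Ra\frac{(q-1)^aq^{r(R-a-1)}\pi^{R-a}}{(R-a)!}\le1+\mu_0\sum_{a\ge1}\Bigl(\frac{R^2}n\Bigr)^a\le2.
\]
In the last step we used $n\ge RN/e$, $\mu_0\le32R\ln N$ and $N\ge R^3$.

Thus $s$ fails to be $R$-covered with probability at most $\exp(-\mu_0/8)=q^{-2r}$. Some vector fails with probability at most $q^{-r}<1/(R+1)$. By Markov's inequality, some set of at most $(1+1/R)n$ points $R$-covers the space. Finally, $(1+1/R)^R\mu_0\le100R\ln N$.
\end{proof}

The last lemma is a case of Davydov's $q^m$-concatenating construction \cite{Dav}; cf.\ Construction QM$_1$ in \cite{DMP}.

\begin{lemma}\label{lem_lift}
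Let $r_0\ge R$ and $q^m\ge\ell_q(r_0,R)+R$. Then
\[
\ell_q(r_0+Rm,R)\le q^m\bigl(\ell_q(r_0,R)+R\bigr).
\]
\end{lemma}

\begin{proof}
Append $R$ zero columns to a parity check matrix of a shortest code. Now every vector of $\F_q^{\,r_0}$ is a combination $\sum c_j\mathbf h_j$ of exactly $R$ columns, with all $c_j\ne0$. Assign distinct elements $\beta_j\in\F_{q^m}$ to the columns. Replace $\mathbf h_j$ by the $q^m$ columns $(\mathbf h_j,\xi,\beta_j\xi,\ldots,\beta_j^{R-1}\xi)$, $\xi\in\F_{q^m}$. The last $R$ components of any vector can then be matched by solving a nonsingular Vandermonde system for the unknowns $c_j\xi_j$.
\end{proof}

\section{New infinite code families with fixed radius $R$ and increasing codimension}\label{sec_fam}

\begin{proof}[Proof of Theorem~\ref{th_all}]
Part (i) is Lemma~\ref{lem_small}. We prove (ii). If $N\le(q^2R^3)^3$, then $\ln N\le9\ln(qR)$, and the bound on the length follows from Lemma~\ref{lem_random}.

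Otherwise choose $m$ so that $N_0=N/q^m$ satisfies $qR^3\le N_0<q^2R^3$, and put $r_0=r-Rm$. Then $N_q(r_0,R)=N_0$, $r_0\ge2R$ and $q^m>N_0^2$. By Lemma~\ref{lem_random},
\[
\ell_q(r_0,R)\le n_0:=\sqrt[R]{900R\ln(qR)\cdot R!}\;N_0.
\]
For large $R$ we have $R^2\le n_0\le2qRN_0$, and so $n_0+R\le N_0^2<q^m$. Lemma~\ref{lem_lift} gives $\ell_q(r,R)\le(1+1/R)n_0q^m$. This is the required bound, because $900e<2500$.

For $n=\ell_q(r,R)$ we have $n\ge3R$ by \eqref{eq_lambda}. Hence $V_q(n,R)\le2(n(q-1))^R/R!$, which gives the bound on the density. Taking $q=2$ and $r\to\infty$, we obtain $f(R)=O(R\ln R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The lower bounds are the sphere-covering bound and \eqref{eq_lambda}. If $q>\exp\exp\sqrt R$, the upper bound follows from Theorem~\ref{th_huge} and \eqref{eq_lambda}, since $q^{(r-R)/R}<N$.

Let $q\le\exp\exp\sqrt R$. Then $\sqrt[R]{2500R\ln(qR)}=1+O(1/\sqrt R)$. So both parts of Theorem~\ref{th_all}, together with \eqref{eq_lambda}, give $\ell_q(r,R)\le(1+O(1/\sqrt R))\lambda_q(r,R)$.

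For $r=tR$ the number $q^{r/R}$ is always an integer. The upper bound in \eqref{eq_main} now follows from \eqref{eq_lambda}, after enlarging $C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_neg}]
By \eqref{eq_main},
\[
\frac{\ell_q(tR,R)}{Rq^{t-1}}\le\frac q{e(q-1)}+\frac1{q^{t-1}}+O\Bigl(\frac{\ln R}{\sqrt R}\Bigr).
\]
The sum of the first two terms is at most $\frac3{2e}+\frac13<0.89$ if $q\ge3$. It is at most $\frac2e+\frac14<0.986$ if $q=2$ and $t\ge3$.
\end{proof}

\end{document}
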